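\documentclass[a4paper]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bN}{\mathbb N}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tP}{\widetilde P}
\DeclareMathOperator{\Supp}{Supp}
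\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Comp}{Comp}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.}\quad\textit{#2}\par\noindent}
\renewcommand{\bibname}{References}

\begin{document}
\title{Upper semi-continuity of the basic invariants of an idealistic filtration on an excellent regular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{chapter}{-1}
\chapter{Introduction}

\section{Overview.}
In the Idealistic Filtration Program of Kawanoue and Matsuki \cite{Kaw07,KM10}, singularities are measured by a strand of invariants, each unit of which begins with a pair $(\sigma,\tmu)$. The main result of \cite{KM10}, Proposition 3.3.1.1 there, says that this pair is upper semi-continuous. It comes with three restrictions:
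\begin{itemize}
\item the ambient space is a smooth variety over an algebraically closed field;
\item the filtration is $\fD$-saturated, that is, closed under differential operators;
\item no blowup has yet been made (``year 0'').
\end{itemize}
We remove all three. We extend the pair to every idealistic filtration on every excellent regular scheme, mixed characteristic included. We prove its semi-continuity in year 0 (Theorem \ref{I}) and in the later years, and show that it does not increase under blowup (Theorem \ref{II}). In characteristic $p$, over any ground field, we then pass from the first unit to the whole strand of year 0 (Theorem \ref{III}).

The main idea is that $\tmu$ can be read off from colengths of ideals, with no choice of generators. It is the slope beyond which certain colengths fall below the values predicted by the leading algebra.

\section{Statement of the results.}

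\subsection{Setting.}
Throughout, $W$ is a regular excellent noetherian scheme of finite dimension. Points need not be closed, and $0\in\bN$. A function is \emph{upper semi-continuous} if the locus where it is at least any given value is closed.

An \emph{idealistic filtration} is a decreasing family $\bI=(\bI_a)_{a\in\mathbb R}$ of coherent ideals with $\bI_0=\cO_W$ and $\bI_a\bI_b\subset\bI_{a+b}$. It is \emph{generated} by pairs $(f_k,a_k)$ if it is the smallest one with $f_k\in\bI_{a_k}$. It is \emph{of r.f.g.\ type} if it is locally generated by finitely many pairs with rational levels $a_k$. It has \emph{integral levels} if $\bI_a=\bI_{\lceil a\rceil}$, as is the case for the filtration of a marked ideal or of a Rees algebra.

At a point $P$ we write $(R,\fm,\kappa)$ for the local ring, $G=G_P=\gr_\fm R$, $\overline f$ for an initial form and $\ini(N)$ for an initial ideal. We often write $\bI_a$ for its stalk. For real $a$, the symbol $\fm^a$ means $\fm^{\lceil a\rceil}$, and means $R$ if $a\le0$. The \emph{support} $\Supp(\bI)$ is the set of points where $\bI_a\subset\fm^a$ for all $a$.

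\subsection{Invariants $\Sigma$ and $\mu$.}
Let $P\in\Supp(\bI)$. The \emph{leading algebra} is
\[
L=L(\bI_P)=\bigoplus_{b\in\bN}L_b\subset G,\qquad L_b=(\bI_b+\fm^{b+1})/\fm^{b+1}.
\]
If pairs $(f_k,a_k)$ generate $\bI_P$, the classes of those with $a_k\in\bN$ generate $L$. Put $\bL_b=\sum_{c\ge b}L_cG$. Fix an integer $d\ge\dim W+2$, and let $G^+$ be obtained from $G$ by adjoining $d-\dim R$ variables. We define
\[
\Sigma(P)=(\Sigma_{b,n}(P))_{b\ge1,\,n\ge0},\qquad \Sigma_{b,n}(P)=\dim_\kappa(G^+/\bL_bG^+)_n .
\]
Values of $\Sigma$ are compared entry by entry. The level sets of $\Sigma$ do not depend on $d$.

For real numbers $\nu\ge1$ and $t$, put $K^\nu_t=\sum_{j\in\bN}\fm^j\,\bI_{(t-j)/\nu}$. Then
\begin{equation}\label{adm}
\ini(K^\nu_t)\supset\sum_{j+\nu b\ge t}G_jL_b .
\end{equation}
We call $\nu$ \emph{admissible} at $P$ if \eqref{adm} is an equality for every $t$. The number $1$ is admissible. We define
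\[
\mu(P)=\sup\{\nu\ ;\ \nu\text{ is admissible at }P\}\in[1,\infty].
\]
Outside the support we set $\Sigma=0$ and $\mu=0$. On the support $\Sigma\neq0$, since $\Sigma_{1,0}=1$.

In the setting of \cite{KM10} these are the invariants studied there: $\Sigma$ and $\sigma$ determine each other on the support, and $\mu=\tmu$ (\S\ref{compare}).

\subsection{Semi-continuity in year 0.}
\begin{main}\label{I}
Let $\bI$ be any idealistic filtration on $W$.
\begin{enumerate}
\item The support is closed, and every entry of $\Sigma$ is upper semi-continuous.
\item The function $\mu$ is upper semi-continuous on every level set of $\Sigma$.
\item Suppose that all the leading algebras are finitely generated. Then $\Sigma$ takes finitely many values. For any total order refining the entrywise order on these values, the pair $(\Sigma,\mu)$, ordered lexicographically, is upper semi-continuous on $W$.
\item If $\bI$ is of r.f.g.\ type, then {\rm(3)} applies, and $\mu$ takes finitely many values, all in $\mathbb Q\cup\{\infty\}$.
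\end{enumerate}
\end{main}
The hypothesis in (3) holds for the filtrations of \cite{KM10}, and it cannot be omitted (Remark \ref{sharp}).

\subsection{Semi-continuity after year 0.}
Let $\bI$ have integral levels. Under the blowup of a nowhere dense regular center contained in the support, with exceptional ideal $\mathcal E$, the \emph{transform} of $\bI$ is the filtration generated by the $(\mathcal E^{-n}\bI_n,n)$ for $n\in\bN$.

Let $\alpha\ne0$ be a maximal value of $\Sigma$ on $W$. Consider blowups $W=W_0\leftarrow W_1\leftarrow\cdots$, and let $V_i\subset W_i$ be the locus where the transform has $\Sigma=\alpha$. We assume that each center $C_i$ is irreducible, regular, nowhere dense, contained in $V_i$, and has normal crossings with the exceptional divisor. Let $\eta_i$ be its generic point and $E_{i+1}$ the divisor it creates. Put
\[
D_0=0,\qquad D_{i+1}=(\text{strict transform of }D_i)+(\mu(\eta_i)-1)E_{i+1},
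\]
omitting the last term if $\mu(\eta_i)=\infty$. The \emph{weak order} on $V_i$ is
\[
\tmu(P)=\mu(P)-\mult_PD_i .
\]

\begin{main}\label{II}
Let $\bI$ be any idealistic filtration with integral levels on $W$.
\begin{enumerate}
\item Under the blowup of any nowhere dense regular center in the support, $\Sigma(P')\le\Sigma(P)$ whenever $P'$ lies over $P$.
\item In every year $i$, the set $V_i$ is closed and $\tmu$ is upper semi-continuous on it.
\item If $P'\in V_{i+1}$ lies over $P\in C_i$ and $\mu(\eta_i)<\infty$, then
\[
\tmu(P')\le2\tmu(P)-\tmu(\eta_i).
\]
In particular, the pair $(\Sigma,\tmu)$ does not increase over $V_i$ when $\tmu$ is constant on $C_i$.
\end{enumerate}
\end{main}

\subsection{The whole strand.}
We say that $W$ \emph{has $p$-bases} if it has characteristic $p>0$ and is covered by spectra of rings $A$ with a $p$-basis over $A^p$. This holds if $W$ is of finite type over any field of characteristic $p$ \cite[\S4]{Aba18}, and if $W$ is $F$-finite \cite{KN82}. On such a scheme we construct a canonical modification $\Comp$ of a $\fD$-saturated filtration. Iterating it, starting from the $\fD$-saturation of $\bI$, gives at each point of the support a finite strand
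\[
\inv(P)=(\sigma^1,\tmu^1)(\sigma^2,\tmu^2)\cdots(\sigma^m,\infty).
\]

\begin{main}\label{III}
Suppose that $W$ has $p$-bases and that $\bI$ is of r.f.g.\ type. Then $\inv$ involves no choices, takes finitely many values, and is upper semi-continuous for the lexicographic order. All of its level sets are regular.
\end{main}
The proof uses the nonsingularity principle \cite[Theorem A.1.1.1]{KM10}. In the appendix we extend that principle to schemes with $p$-bases, and show that its r.f.g.\ hypothesis is unnecessary.

\section{Earlier work, and what is not proved here.}
The closest work after \cite{KM10} is \cite{KM12}. There Kawanoue and Matsuki introduce a weak order and the modifications, and prove non-increase under blowup. That treatment is local and over an algebraically closed field. It expressly makes no claim that the strand is a global invariant, and it leaves imperfect fields aside. Our weak order and our $\Comp$ are modelled on theirs. Over an algebraically closed field, the nonsingularity of the maximum locus of the strand in year 0 is stated in \cite[Remark A.1.1.2]{KM10}; see also \cite{KM08}. Over perfect fields, Bravo and Villamayor \cite{BV10} obtain semi-continuous functions and a reduction to the monomial case from a different construction, the elimination algebra. Schober \cite{Sch14} studies tangent cones and polyhedra of idealistic exponents, also in mixed characteristic.

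Several ideas are borrowed. Chapter \ref{ch1} extends the semi-continuity of the Hilbert--Samuel function \cite{Ben70,Sin74,CJS09} to more general colengths. Reading an exponent as a critical slope of a family of filtrations goes back to Hironaka and to Lejeune-Jalabert and Teissier \cite{LT73}. Lemma \ref{slope} is a variant of the usual criterion for standard bases. Chapter \ref{ch3} studies a blowup through semi-continuity on the deformation to the normal cone, as W{\l}odarczyk does in \cite{Wlo22}.

For a filtration that is not saturated, $\Sigma$ and $\mu$ are invariants of the filtration itself, and may change when it is saturated. We do not construct the later units of the strand after year 0 or in mixed characteristic, and we prove no termination statement. A proof of resolution over perfect fields has been announced in \cite{Tia26}; nothing here depends on it.

\chapter{Colengths attached to a chain of ideals}\label{ch1}
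Here we prove the one semi-continuity statement from which the others follow. In this chapter and the next, it is enough that $d>\dim W$.

\section{Definition and behavior under extension.}
A \emph{chain} is an increasing sequence $J=(J_j)_{j\in\bN}$ of coherent ideals, equal to $\cO_W$ for large $j$. Its shifts are $J[i]=(J_{i+j})_{j\in\bN}$. For a regular local ring $(R,\fm)$ over $W$ with $\dim R\le d$, put
\[
\ell_J(R)=\ell\Bigl(R\Big/\sum_jJ_j\fm^j\Bigr),\qquad
\lambda_J(R)=\sum_{\beta\in\bN^{d-\dim R}}\ell_{J[|\beta|]}(R).
\]
We write $\lambda_J(P)=\lambda_J(\cO_{W,P})$. If $\fm=\fq+(y)$ for an ideal $\fq$ and a sequence $y$, then
\begin{equation}\label{split}
\sum_jJ_j\fm^j=\sum_iK_i\,(y)^i,\qquad\text{where }K_i=\sum_jJ_{i+j}\fq^j .
\end{equation}

\begin{lem}\label{length}
Let $S$ be a noetherian local ring and $K_0\subset K_1\subset\cdots$ ideals with $K_i=S$ for large $i$. Let $y=(y_1,\dots,y_c)$ be a regular sequence on every nonzero $S/K_i$, with $S/(K_0+(y))$ of finite length. Then
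\[
\ell\Bigl(S\Big/\sum_iK_i(y)^i\Bigr)=\sum_{\beta\in\bN^c}\ell\bigl(S/(K_{|\beta|}+(y))\bigr).
\]
\end{lem}
\begin{proof}
The ideal $N=\sum_iK_i(y)^i$ satisfies $K_i(y)^i\subset N\subset K_i+(y)^{i+1}$. This gives surjections
\[
\bigoplus_{|\beta|=i}S/(K_i+(y))\to\gr^i_{(y)}(S/N)\to\gr^i_{(y)}(S/K_i).
\]
The composite is bijective because $y$ is regular on $S/K_i$. So the first map is bijective, and we sum over $i$.
\end{proof}

A \emph{good extension} is a flat local homomorphism $R\to S$ of regular local rings with regular closed fiber. In that case $\gr S$ is a polynomial ring over $\gr R\otimes_\kappa\kappa_S$.

\begin{lem}\label{good}
For a good extension $R\to S$ with $\dim S\le d$, we have $\lambda_J(S)=\lambda_J(R)$. Moreover $\ini(NS)=\ini(N)\gr S$ for every ideal $N\subset R$.
\end{lem}
\begin{proof}
Let $y=(y_1,\dots,y_c)$ lift a regular system of parameters of the closed fiber. Then $S/(y)$ is flat over $R$, and $y$ is regular on $S/KS$ for every proper ideal $K\subset R$ \cite[Corollary to Theorem 22.5]{Mat86}. Formula \eqref{split} with $\fq=\fm S$ and Lemma \ref{length} give
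\begin{equation}\label{sum}
\ell_J(S)=\sum_{\beta\in\bN^c}\ell_{J[|\beta|]}(R).
\end{equation}
Applied to the shifts of $J$, this is the first assertion. Applied to the chains $(N,\dots,N,R,\dots)$, it shows that $\ini(NS)$ has the same Hilbert function as its subideal $\ini(N)\gr S$.
\end{proof}

\section{Upper semi-continuity.}
The next lemma replaces a singular curve by a regular one, at the cost of one dimension.

\begin{lem}\label{curve}
Let $R$ be an excellent regular local ring and $\fp$ a prime with $\dim R/\fp=1$. There are a good extension $R\to S$ with $\dim S=\dim R+1$, and a prime $\fq\subset S$ over $\fp$, such that $S/\fq$ is a discrete valuation ring and $R_\fp\to S_\fq$ is a good extension.
\end{lem}
\begin{proof}
The normalization of $R/\fp$ is finite, so it equals $R[t_1,\dots,t_m]/\fq$ for some $m\ge1$. Let $(S,\fn)$ be the localization of $R[t]$ at a maximal ideal containing $\fq$. Then $S/\fq$ is a discrete valuation ring, and both fibers $S/\fm S$ and $S_\fq/\fp S_\fq$ are regular of dimension $m$.

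Suppose $m\ge2$. Since $\fn/\fq$ is principal, $\fq$ is not contained in $\fn^2+\fm S$. Nor is it contained in $\fq^2S_\fq+\fp S_\fq$. A group is not the union of two proper subgroups, so some $g\in\fq$ is a regular parameter in both fibers. The ring $S/(g)$ is flat over $R$, and has the same properties with fibers of dimension $m-1$. Repeat until $m=1$.
\end{proof}

\begin{prop}\label{usc}
For every chain $J$, the function $\lambda_J$ is upper semi-continuous on $W$.
\end{prop}
\begin{proof}
A constructible set that is stable under specialization is closed. So two steps suffice.

\step1{For every $Q$, the function $\lambda_J$ is constant on a dense open subset of $\overline{\{Q\}}$.}
Let $Q$ correspond to a prime $\fq$ in an affine chart $\Spec A$, and define $K_i$ as in \eqref{split}. After shrinking, $A/\fq$ is regular and each $A/K_i$ has a finite filtration with all factors $A/\fq$. The number of factors is $\ell_{J[i]}(A_\fq)$. At $P\in V(\fq)$, let $y$ lift a regular system of parameters of $(A/\fq)_P$. Lemma \ref{length} gives \eqref{sum} with $A_P$ and $A_\fq$ in place of $S$ and $R$, and likewise for the shifts of $J$. Hence $\lambda_J(P)=\lambda_J(Q)$.

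\step2{If $P\in\overline{\{Q\}}$, then $\lambda_J(P)\ge\lambda_J(Q)$.}
We may assume that $P$ has codimension one in $\overline{\{Q\}}$. By Lemmas \ref{good} and \ref{curve}, we need only compare $(S,\fn)$ with $S_\fq$, where $\fn=\fq+(y)$ for one element $y$. Put $K_i'=K_iS_\fq\cap S$. Then $y$ is a nonzerodivisor on $S/K_i'$, so the associativity formula for multiplicities gives $\ell(S/(K_i'+(y)))=\ell_{J[i]}(S_\fq)$. By \eqref{split} and Lemma \ref{length},
\[
\ell_J(S)\ge\ell\Bigl(S\Big/\sum_iK_i'y^i\Bigr)=\sum_{i\ge0}\ell_{J[i]}(S_\fq).
\]
Summing over shifts, we get $\lambda_J(S)\ge\lambda_J(S_\fq)$.
\end{proof}

\chapter{Invariants $\Sigma$ and $\mu$}\label{ch2}
We first express $\mu$ through series expansions, and then prove Theorem \ref{I}.

\section{Reduced expansions.}
Fix $P\in\Supp(\bI)$. A \emph{type} is a pair $\gamma=(j,b)\in\bN^2$, and its \emph{$\nu$-weight} is $w(\gamma)=j+\nu b$. We order types lexicographically by $(j+b,b)$, and write $\gamma^+$ for the successor of $\gamma$. Put
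\[
A_\gamma=\fm^j\bI_b,\qquad F_\gamma=\sum_{\gamma'\ge\gamma}A_{\gamma'} .
\]
Then $F_\gamma$ is the inverse image of $(\bL_b)_{j+b}$ in $\fm^{j+b}$. So we have a bigraded algebra and a surjection
\[
\cG=\cG_P=\bigoplus_\gamma F_\gamma/F_{\gamma^+}=\bigoplus_b\bL_b/\bL_{b+1},\qquad
\pi:\bigoplus_\gamma A_\gamma/\fm A_\gamma\to\cG .
\]

\begin{defn}
A \emph{reduced expansion} of $f\in R$ is an $\fm$-adically convergent series $f=\sum_sf_s$, with $f_s\in A_{\gamma_s}$ for types $\gamma_s=(j_s,b_s)$, such that the classes of the $f_s$ in $\cG$ are linearly independent over $\kappa$.

A \emph{test set} is a set of triples $(f,j,a)$, with $j\in\bN$ and $f\in\fm^j\bI_a$, such that
\begin{enumerate}
\item[(i)] the pairs $(f,a)$ coming from triples with $j=0$ generate $\bI_P$;
\item[(ii)] the ideal $\ker\pi$ is generated by the classes of some of the triples with $a\in\bN$.
\end{enumerate}
\end{defn}
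Every $f$ has a reduced expansion, by successive approximation. If $\gamma$ is the least type occurring in it, then $f\in F_\gamma\setminus F_{\gamma^+}$. The initial form of $f$ is the sum of the initial forms of the terms with $j_s+b_s$ minimal. The set of all triples is a test set.

\begin{lem}\label{slope}
\begin{enumerate}
\item If $\nu$ is admissible and $f\in K^\nu_t$, then every term of every reduced expansion of $f$ has $\nu$-weight at least $t$.
\item Choose a test set, and one reduced expansion for each of its members $(f,j,a)$. Then
\begin{equation}\label{formula}
\mu(P)=\inf\frac{j_s-j}{a-b_s},
\end{equation}
the infimum being over all members and all their terms with $b_s<a$. A real number $\nu\ge1$ is admissible if and only if $\nu\le\mu(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise let $(j,b)$ be the least type of weight $<t$ that occurs. Subtracting the terms of smaller type, we get an element of $K^\nu_t$ whose initial form has degree $j+b$ and is not in $\bL_{b+1}$. But in this degree the right side of \eqref{adm} is contained in $\bL_{b+1}$.

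(2) By (1), an admissible number is at most the infimum. Conversely, let $\nu\ge1$ be at most the infimum. Then all the terms attached to a member $(f,j,a)$ have weight at least $j+\nu a$. For terms with $b_s\ge a$ this holds because $j_s+b_s\ge\ord f\ge j+a$.

Let $K_{t,\gamma}$ be the sum of the $A_{\gamma'}$ with $\gamma'\ge\gamma$ and $w(\gamma')\ge t$. Ideals of $R$ are closed, so (i) gives $\bI_a\subset K_{\nu a,0}$ for all $a$. Hence $K^\nu_t=K_{t,0}$. Next we have
\[
A_\gamma\cap F_{\gamma^+}\subset K_{w(\gamma),\gamma^+}.
\]
Indeed, the right side contains $\fm A_\gamma$, and it contains the members of type $\gamma$ that lie in $F_{\gamma^+}$. Also $A_{\gamma'}K_{w(\gamma),\gamma^+}\subset K_{w(\gamma+\gamma'),(\gamma+\gamma')^+}$. So the inclusion follows from (ii).

It follows that $K_{t,\gamma}\cap F_{\gamma^+}=K_{t,\gamma^+}$ for all $t$ and $\gamma$. By induction on $\gamma$ we obtain $K^\nu_t\cap F_\gamma=K_{t,\gamma}$. For $\gamma=(n,0)$ we have $F_\gamma=\fm^n$, and this is equality in degree $n$ of \eqref{adm}.
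\end{proof}

\section{Proof of Theorem \ref{I}.}
\begin{proof}
By Lemma \ref{good}, $\lambda_J(P)=\ell_J(R^+)$, where $R^+$ is the power series ring over $R$ in $d-\dim R$ variables. Let $\rho_n$ be the colength of the $n$-th power of the maximal ideal of $R^+$. It does not depend on $P$.

\step1{The support and $\Sigma$.}
For $a>0$, let $J_j=\bI_a$ if $j<\lceil a\rceil$ and $J_j=\cO_W$ otherwise. Then $\bI_a\subset\fm^a$ at $P$ if and only if $\lambda_J(P)\ge\rho_{\lceil a\rceil}$. So the support is closed by Proposition \ref{usc}.

Given $(b,n)$, let $J_j=\bI_{\max(b,n-j)}$ if $j\le n$ and $J_j=\cO_W$ otherwise. On the support, $\lambda_J=\rho_n+\Sigma_{b,n}$. This proves (1).

\step2{The function $\mu$.}
Fix $\nu>1$ and let $J^t$ be the chain $(\bI_{(t-j)/\nu})_j$, so that $J^t[i]=J^{t-i}$. Let $P\in\Supp(\bI)$. The colength of $\sum_{j+\nu b\ge t}G_j^+L_b$ in $G^+$ is
\[
e_t=\sum_{0\le n<t}\Sigma_{b(n),n}(P),\qquad b(n)=\Bigl\lceil\frac{t-n}{\nu-1}\Bigr\rceil ,
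\]
which depends only on $\Sigma(P)$. Let $\delta_t\ge0$ be the codimension of the right side of \eqref{adm} in the left side. Sorting $G^+$ by monomials in the added variables, we find
\[
e_t-\lambda_{J^t}(P)=\sum_{\beta\in\bN^{d-\dim R}}\delta_{t-|\beta|}.
\]
Therefore
\begin{equation}\label{crit}
\nu\text{ is admissible at }P\iff\lambda_{J^t}(P)\ge e_t\ \text{ for all }t .
\end{equation}
On a level set of $\Sigma$ the numbers $e_t$ are constant, so this is a closed condition by Proposition \ref{usc}. By Lemma \ref{slope} it is the condition $\mu\ge\nu$. The locus $\mu=\infty$ is the intersection of these loci. This proves (2).

\step3{Finitely generated leading algebras.}
We show that $\Sigma$ is constant on a dense open subset of $\overline{\{Q\}}$, for every $Q$. We may assume $Q\in\Supp(\bI)$. Let $\fq$ be its prime in a small chart $\Spec A$. We may assume that $\bar A=A/\fq$ is regular, that $\gr_\fq A=\bar A[X]$, and that $L(\bI_Q)$ is generated by the classes of finitely many $f_k\in\bI_{a_k}\cap\fq^{a_k}$ with $a_k\in\bN$.

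Let $\bJ\subset\bI$ be generated by the $(f_k,a_k)$. Let $\bL'_b\subset\bar A[X]$ be the ideal generated by the products of degree $\ge b$ of their classes. The $\bar A$-algebra $\bigoplus_b\bL'_b/\bL'_{b+1}$ is finitely generated, so it is flat after shrinking. Then every $\bar A[X]/\bL_b'$ is flat, and $\Sigma_\bJ$ is constant on $V(\fq)$. For $P\in V(\fq)$ we get
\[
\Sigma_\bI(Q)\le\Sigma_\bI(P)\le\Sigma_\bJ(P)=\Sigma_\bJ(Q)=\Sigma_\bI(Q).
\]
By noetherian induction, $\Sigma$ takes finitely many values.

The locus $(\Sigma,\mu)\ge(\alpha,\nu)$ is now the union of two sets. The first is the finite union of the closed sets $\{\Sigma\ge\alpha'\}$, over the values $\alpha'$ that come after $\alpha$ in the total order. The second is closed in $\{\Sigma=\alpha\}$, and its closure lies in $\{\Sigma\ge\alpha\}$. So the union is closed, which proves (3).

\step4{Filtrations of r.f.g.\ type.}
Work on an affine chart with finitely many generators. By Gordan's lemma, the algebra $\bigoplus_{b\in\bN}\bI_b$ is finitely generated. So at each point of the support, the source of $\pi$ is a quotient of a polynomial ring $\kappa[X,Z]$. Here $X$ consists of $\dim R$ variables of type $(1,0)$, and $Z$ of finitely many variables whose types $(0,b)$, $b\ge1$, do not depend on the point.

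By Step 3 there are finitely many possibilities for the bigraded Hilbert function of $\cG$. Monomial ideals with the same Hilbert function form an antichain under inclusion, and antichains of monomial ideals are finite \cite{Mac01}. Using Gr\"obner bases, we see that the kernel of $\kappa[X,Z]\to\cG$ is generated in degrees bounded independently of the point.

Thus we can choose test sets whose levels $a$ lie in one finite set of rational numbers. By \eqref{formula}, the values of $\mu$ lie in $\frac1\delta\bN\cup\{\infty\}$ for some integer $\delta>0$. An upper semi-continuous function from a noetherian space to a well-ordered set takes finitely many values. This proves (4).
\end{proof}

\begin{rem}\label{invariance}
A good extension replaces $L$ by $L\otimes_\kappa\kappa_S$, so it preserves $\Sigma$. By \eqref{crit} and Lemma \ref{good}, it also preserves $\mu$.
\end{rem}

\begin{rem}\label{sharp}
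(1) The hypothesis in Theorem \ref{I}(3) is needed. Let $t_1,t_2,\dots$ be distinct elements of a field $k$. On $\Spec k[x,y,z,t]$, let $\bI$ be generated by $(z^2,1)$ and by $((t-t_n)xy^{n-1},n)$ for $n\ge1$. At the generic point $\eta$ of the $t$-axis, $\mu\le2$. At the point $t=t_n$ of this axis, $XY^{n-1}$ is missing from $L$, so $\Sigma>\Sigma(\eta)$. The locus $(\Sigma,\mu)\ge(\Sigma(\eta),3)$ contains all these points but not $\eta$.

(2) In general $\mu$ depends on relations as well as on generators. On $\Spec\mathbb Z[x,y]$, let $\bI$ be generated by $(x^2,2)$ and $(xy+p^3,2)$. At $P=(p,x,y)$ we have $L=\mathbb F_p[X^2,XY]$. The element $xp^3\in\fm\bI_2$ is its own reduced expansion, of type $(4,0)$. Hence $\mu(P)\le3/2$.
\end{rem}

\chapter{Behavior after year 0}\label{ch3}
In this chapter $\bI$ has integral levels. We let $D=\sum c_iE_i$ be a divisor with real coefficients $c_i\ge0$ and simple normal crossings, and we put $\tmu=\mu-\mult D$.

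\section{Adapted divisors.}
Let $P\in\Supp(\bI)$, and let $u_i$ be equations of the components $E_i$ through $P$. For integers $k$ and $a$, put
\[
M(k)=\prod_iu_i^{\lceil c_ik\rceil}\ \ (k>0),\qquad M(k)=1\ \ (k\le0),\qquad N_a=\sum_{b\in\bN}M(a-b)\,\bI_b .
\]
The following notion takes the place of the divisibility of a coefficient ideal by an exceptional monomial.

\begin{defn}
The divisor $D$ is \emph{adapted} at $P$ if
\begin{enumerate}
\item[(a)] the class of each $u_i$, in type $(1,0)$, is a nonzerodivisor of $\cG_P$;
\item[(b)] $\ini(N_a)=\sum_b\overline{M(a-b)}\,L_bG$ for every $a\in\bN$.
\end{enumerate}
\end{defn}
The empty divisor is adapted. By Lemma \ref{good}, adaptedness ascends and descends along good extensions.

\begin{lem}\label{along}
Suppose that $R$ is complete, with regular system of parameters $(x,y)$. Let $Q$ be the point defined by $\fp=(x)$. Assume that $\Sigma(Q)=\Sigma(P)$ and that $D$ is adapted at $P$. Then:
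\begin{enumerate}
\item The triples $(f,j,a)$ with $j,a\in\bN$ and $f\in\fp^j\bI_a$ form a test set at $P$.
\item There are $e_s\in\fp^{j_s}\bI_{b_s}$ whose classes form a basis of $\cG_Q$ over $\kappa(Q)$ and of $\cG_P$ over $\kappa[Y]$.
\item Every $f\in N_a$ can be written as
\begin{equation}\label{exp}
f=\sum_sM(a-b_s)\,g_se_s,
\end{equation}
where $g_s$ is a power series in $y$ whose coefficients are units of $R$ or zero. The nonzero terms form a reduced expansion both at $P$ and at $Q$, with respective types
\[
\bigl(j_s+\ord_P(M(a-b_s)g_s),\,b_s\bigr)\quad\text{and}\quad\bigl(j_s+\ord_QM(a-b_s),\,b_s\bigr).
\]
\item $D$ is adapted at $Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The point $Q$ is in the support, so $\bI_c\subset\fp^c$. Put $\bar R=R/\fp$. In $\gr_\fp R=\bar R[X]$, let $\bL'_b$ be the ideal generated by the images of $\bI_c$ in degree $c$, for all $c\ge b$. Since $\Sigma(Q)=\Sigma(P)$, each graded piece of $\bar R[X]/\bL_b'$ has generic and closed fibers of the same dimension, and so is free. Hence $\cG'=\bigoplus\bL'_b/\bL'_{b+1}$ has free bigraded pieces, and
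\[
\cG_Q=\cG'\otimes\kappa(Q),\qquad\cG_P=(\cG'\otimes\kappa)[Y].
\]
Lifting a bihomogeneous basis of $\cG'$ gives (2). An element of $\fm^j\bI_a$ has the form $\sum y^\beta f_\beta$ with $f_\beta\in\fp^{j-|\beta|}\bI_a$. Its class in $\cG_P$ vanishes only if the classes of all the $f_\beta$ vanish. This gives (1).

If $u_i\in\fp$, multiplication by its class on the free pieces of $\cG'$ is injective modulo $\fm$, hence injective. So (a) holds at $Q$.

Modulo $\bL_{b+1}$, the ideal $\bL_b$ is spanned by the $Y^\beta\overline{e_s}$ with $b_s=b$. Also $M(a-b-1)$ divides $M(a-b)$. By (b) and descending induction on $b$ in each degree, $\ini(N_a)$ is spanned by the initial forms of the elements $M(a-b_s)y^\beta e_s$ of $N_a$. Successive approximation yields \eqref{exp}. The series converges $\fp$-adically, because only finitely many $s$ have a given value of $j_s+b_s$.

A nonzero $g_s$ has its initial form in $\kappa[Y]$, and is a unit at $Q$. Terms with the same $b_s$ have the same factor $M(a-b_s)$. So (a) and (2) show that the classes of the nonzero terms are independent at both points. This proves (3). Taking initial forms at $Q$ in \eqref{exp} gives (b) at $Q$.
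\end{proof}

Keep these hypotheses. For $f\in\fp^j\bI_a$ and a nonzero term of \eqref{exp} with $k=a-b_s>0$, put
\[
r_P=\frac{j_s+\ord_P(M(k)g_s)-j}k,\qquad r_Q=\frac{j_s+\ord_QM(k)-j}k .
\]
Lemma \ref{slope} and the definition of $M(k)$ give
\begin{equation}\label{ratios}
\mu(P)=\inf r_P,\qquad r_Q\ge\mu(Q),\qquad r_P-\mult_PD\ge r_Q-\mult_QD .
\end{equation}

\begin{prop}\label{generize}
Let $D$ be adapted at $P$, and let $Q$ be any generization of $P$ with $\Sigma(Q)=\Sigma(P)$. Then $D$ is adapted at $Q$, and $\tmu(Q)\le\tmu(P)$.
\end{prop}
\begin{proof}
By Theorem \ref{I}(1), $\Sigma$ is constant along every chain of specializations from $Q$ to $P$. So we may assume that $P$ has codimension one in $\overline{\{Q\}}$. Lemma \ref{curve}, followed by completion, gives good extensions at both points that put us in the situation of Lemma \ref{along}. Now use part (4) of that lemma and \eqref{ratios}.
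\end{proof}

\section{Proof of Theorem \ref{II}.}
\begin{proof}
We prove along the way, by induction on $i$, that $D_i$ is adapted at every point of $V_i$. Consider one blowup, with center $C$ and generic point $\eta$. Nothing changes away from $C$, so let $P'$ lie over $P\in C$. By Remark \ref{invariance} we may complete $R=\cO_P$. Choose a regular system of parameters $(x,y)$ such that $\fp=(x)$ defines $C$.

\step1{Deformation to the normal cone, and proof of {\rm(1)}.}
Let $\cB=R[z,x']\subset R[z,z^{-1}]$, where $x'=x/z$, graded by $\deg z=-1$. At the point $\tP=(z,x',y)$ it is regular of dimension $\dim R+1<d$. Let $\widetilde\bI$ be generated by the $(z^{-n}\bI_n,n)$.

Say $P'$ lies in the chart $R[x/x_1]$. Then $\cB[1/x_1']$ is the Laurent polynomial ring in $x_1'$ over this chart. Let $Q'$ be the generic point of the fiber over $P'$. The map $\cO_{P'}\to\cB_{Q'}$ is a good extension, and it carries the transform of $\bI$ to $\widetilde\bI$. The prime $Q'$ is homogeneous and contains $z$ and $\fm$, so it is a generization of $\tP$.

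An element of $\bI_n$ is a form of degree $n$ in $x$ with coefficients in $R$. Division by $z^n$ replaces $x$ by $x'$. So $\tP$ is in the support of $\widetilde\bI$, and $X\mapsto X'$ identifies the leading algebras at $P$ and at $\tP$. Hence
\[
\cG_{\tP}=\cG_P[Z],\qquad\Sigma(P')=\Sigma(Q')\le\Sigma(\tP)=\Sigma(P).
\]
This proves (1). Since $\alpha$ is maximal, it follows that $V_i=\{\Sigma\ge\alpha\}$ is closed and that $V_{i+1}$ maps to $V_i$.

\step2{The new divisor is adapted at $\tP$.}
From now on $C=C_i$ and $D=D_i$. We may assume that each $u_k$ is one of the parameters $(x,y)$. Put $\nu=\mu(\eta)$ if this is finite, and $\nu=1$ otherwise. Let $\widetilde D$ be the strict transform of $D$ on $\Spec\cB$ plus $(\nu-1)\operatorname{div}(z)$. At $Q'$ it is the pullback of $D_{i+1}$. Its monomials are
\[
\widetilde M(k)=z^{\lceil(\nu-1)k\rceil}M'(k)\qquad(k>0),
\]
where $M'$ is $M$ with $x'$ in place of $x$. Condition (a) holds at $\tP$ because $\cG_{\tP}=\cG_P[Z]$.

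Lemma \ref{along} applies with $Q=\eta$. Let $f\in N_a\cap\fp^n$, where $n\in\mathbb Z$. A nonzero term of \eqref{exp} has order $n_s=\ord_\eta M(a-b_s)+j_s+b_s\ge n$ at $\eta$. Putting $e'_s=z^{-j_s-b_s}e_s$, we obtain
\begin{equation}\label{expB}
z^{-n}f=\sum_sz^{n_s-n}M'(a-b_s)\,g_se_s' .
\end{equation}
In $\cG_P[Z]$, the class of each term is $Z^{n_s-n}$ times the class of the corresponding term of \eqref{exp}. So \eqref{expB} is a reduced expansion at $\tP$, and its types are those at $P$ increased by $(n_s-n,0)$.

The ideal $\widetilde N_a\subset\cB$ is generated by the $\widetilde M(a-b)z^{-b}\bI_b$. So a homogeneous element of degree $n$ in it is $z^{-n}f$, where $f$ is a sum of elements of ideals $M(a-b)\fp^j\bI_b$ with
\[
\ord_\eta M(a-b)+j+b\ge n+\max\{0,(\nu-1)(a-b)\}.
\]
Thus $f\in N_a\cap\fp^n$, and at $\eta$ we have $f\in K^\nu_{n+(\nu-1)a}$. Since $\nu$ is admissible at $\eta$, Lemma \ref{slope}(1) gives
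\[
n_s-n\ge(\nu-1)(a-b_s).
\]
So $\widetilde M(a-b_s)$ divides $z^{n_s-n}M'(a-b_s)$, and the initial form of $z^{-n}f$ lies in the ideal prescribed by (b). This initial form has degree $n$ for the grading $\deg(Z,X',Y)=(-1,1,0)$. Hence initial forms belonging to different $n$ cannot cancel, and (b) holds at $\tP$.

\step3{Proof of {\rm(3)}.}
Let $P'\in V_{i+1}$. Proposition \ref{generize}, applied to $\tP$ and $Q'$, shows that $D_{i+1}$ is adapted at $P'$. This finishes the induction. It also shows that $\tmu(P')\le\tmu(\tP)$.

Suppose $\mu(\eta)<\infty$. Take $f\in\fp^j\bI_a$ and $n=j+a$ in \eqref{expB}. Then $z^{-n}f\in\fm_{\tP}^j\widetilde\bI_a$. For a term with $b_s<a$ we have $n_s-n=(r_\eta-1)(a-b_s)$. By Lemma \ref{slope} and \eqref{ratios},
\[
\mu(\tP)\le r_P+r_\eta-1\le2r_P-\mult_PD+\mult_\eta D-1 .
\]
Take the infimum, and subtract $\mult_{\tP}\widetilde D=\mult_PD+\mu(\eta)-1$. The result is $\tmu(\tP)\le2\tmu(P)-\tmu(\eta)$.

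If $\mu(\eta)=\infty$, then $\mu(P)=\infty$ by Theorem \ref{I}(2), and no increase is possible.

\step4{Proof of {\rm(2)}.}
The function $\mu$ is upper semi-continuous on $V_i$, and $\mult D_i$ takes finitely many values, on constructible sets. So each locus $\{\tmu\ge w\}$ is constructible in $V_i$. It is stable under specialization by Proposition \ref{generize}, hence closed.
\end{proof}

\chapter{Leading generator systems}\label{ch4}
We now make $\mu$ explicit when the leading algebra is generated by a regular sequence, and compare our invariants with those of \cite{KM10}.

\section{Definition and local behavior.}
A \emph{leading generator system} (LGS) at $P\in\Supp(\bI)$ is a family $\bH=\{(h_l,q_l)\}_{l=1}^N$, with integers $q_l\ge1$ and $h_l\in\bI_{q_l}$, whose classes $\overline{h_l}\in L_{q_l}$ generate $L$ and form a regular sequence in $G$. The systems of \cite{KM10}, where the $\overline{h_l}$ are powers of independent linear forms, are of this kind. For $B\in\bN^N$ we write $H^B=\prod h_l^{b_l}$ and $[B]=\sum q_lb_l$.

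Choose a regular system of parameters $x$, and monomials $X^I$ $(I\in\Lambda)$ forming a basis of $G/(\overline H)$. Then the $X^I\overline H{}^B$ form a basis of $G$, and those with $[B]\ge b$ span $\bL_b$. In particular $\Sigma(P)$ and the list of the $q_l$ determine each other.

\begin{prop}\label{lgs}
Let $\bH$ be an LGS at $P$.
\begin{enumerate}
\item A number $\nu\ge1$ is admissible at $P$ if and only if $\bI_a\subset\sum_BH^B\fm^{\nu(a-[B])}$ for all $a$.
\item At every $Q\in\Supp(\bI)$ near $P$, the classes of the $h_l$ form a regular sequence and $\Sigma(Q)\le\Sigma(P)$. Equality holds if and only if $\bH$ is an LGS at $Q$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bJ\subset\bI$ be generated by $\bH$ near $P$. It has the same leading algebra at $P$ as $\bI$.

(1) Fix $a$. Let $U_n$ be the ideal generated by the $x^IH^B$ with $I\in\Lambda$, $[B]\ge a$ and $|I|+[B]\ge n$. Then $U_0=\bJ_a$. Each $\fm^k$ is generated by the $x^IH^C$ with $|I|+[C]=k$, so $\fm U_n\subset U_{n+1}$. Hence every element of $\bJ_a$ has a reduced expansion whose terms are unit multiples of elements $x^IH^B$ with $[B]\ge a$. By \eqref{formula}, every $\nu$ is admissible for $\bJ$.

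So $\nu$ is admissible for $\bI$ exactly when $K^\nu_t(\bI)=K^\nu_t(\bJ)$ for all $t$. This means $\bI_a\subset K^\nu_{\nu a}(\bJ)$ for all $a$, which is the stated condition.

(2) By Theorem \ref{I}, $\Sigma_\bJ(Q)\le\Sigma_\bJ(P)$ for $Q$ near $P$. The entries with $b=1$ show that $G_Q^+/(\overline H)$ has dimension at most $d-N$. So the classes form a regular sequence at $Q$, and $\Sigma_\bJ(Q)=\Sigma(P)$. The rest follows because $L(\bJ_Q)\subset L(\bI_Q)$ and because $\Sigma_{n,n}$ records $\dim L_n$.
\end{proof}
Part (2) makes it unnecessary to pass to a uniformly pure system as in \cite[\S1.3]{KM10}.

\section{Coefficient lemma.}
A \emph{Taylor map} at $P$ is a ring homomorphism $\tau=\sum_\beta\partial_\beta T^\beta:R\to R[[T]]$ such that $\partial_0$ is the identity and $\tau(x_i)=x_i+T_i$ for a regular system of parameters $x$. A filtration $\bJ$ is \emph{$\tau$-stable} if $\partial_\beta\bJ_a\subset\bJ_{a-|\beta|}$ for all $a$ and $\beta$.

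A filtration is \emph{$\fD$-saturated} if every differential operator of order at most $n$ maps level $a$ into level $a-n$. Operators are taken over the ground field in characteristic zero, and over $\mathbb F_p$ otherwise. The filtration $(\fm^a)_a$ is $\fD$-saturated and $\tau$-stable.

Taylor maps exist at all points of a smooth variety over a perfect field, and of a scheme with $p$-bases (\S\ref{pbases}). Their components are differential operators, so $\fD$-saturated filtrations are $\tau$-stable. The next lemma goes back to \cite{Hir70,Oda73,Gir75}; we include a short proof.

\begin{lem}\label{exist}
If $P\in\Supp(\bI)$ and $\bI_P$ is $\tau$-stable, then an LGS exists at $P$. Its levels are powers of $p=\operatorname{char}\kappa$, or equal $1$ if $\operatorname{char}\kappa=0$.
\end{lem}
\begin{proof}
The algebra $L\subset\kappa[X]$ is stable under Hasse derivatives. Fix a monomial order. Let $X^\beta$ be the leading monomial of a form in $L$, with $\beta_l\ne0$. Let $q$ be the largest power of $p$ dividing $\beta_l$, or $q=1$ in characteristic zero. Then $\binom{\beta_l}q\ne0$ in $\kappa$, so the Hasse derivative of the form with respect to $X^\beta/X_l^q$ has leading monomial $X_l^q$.

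For each $l$ that occurs, choose a form in $L$ with leading monomial $X_l^{q_l}$, where $q_l$ is the least such power. Every leading monomial of $L$ is a product of the $X_l^{q_l}$, so the chosen forms generate $L$. Their leading monomials are pairwise coprime, so they form a regular sequence.
\end{proof}

The following version of the formal coefficient lemma \cite[Lemma 2.2.2.1]{KM10} needs no completion.

\begin{lem}\label{coef}
Let $\tau$ be a Taylor map and $\bH$ an LGS at $P$, and let $n\ge1$ be an integer. There are additive maps $c_B:R\to R$, zero for $[B]\ge n$, such that $f=\sum_Bc_B(f)H^B$ for all $f$. For every $\tau$-stable filtration $\bJ$ containing $\bH$ they satisfy:
\begin{enumerate}
\item $c_B(\bJ_a)\subset\bJ_{a-[B]}$;
\item $c_B(gH^C)\equiv c_{B-C}(g)$ modulo $\bJ_{n-[B]}$, where $c_{B-C}=0$ unless $C\le B$;
\item if $\nu\ge1$ and $n\ge\nu a$, then $f\in\sum_CH^C\bJ_{\nu(a-[C])}$ if and only if $c_B(f)\in\bJ_{\nu(a-[B])}$ for all $B$.
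\end{enumerate}
If $\tau$ is defined near $P$, then so are the $c_B$, and these statements hold in the local ring of every nearby point.
\end{lem}
\begin{proof}
Modulo $\fm$, the series $\tau(h_l)$ has initial form $\overline{h_l}(T)$. So the elements $T^I\tau(H)^B$, with $I\in\Lambda$ and $|I|+[B]<n$, form an $R$-basis of $\mathcal T=R[T]/(T)^n$. They remain a basis near $P$, and we use nothing else about the point. Write
\[
\tau(f)=\sum c_{I,B}(f)\,T^I\tau(H)^B\quad\text{in }\mathcal T,\qquad c_B=c_{0,B}.
\]
Setting $T=0$ gives $f=\sum c_B(f)H^B$.

The ideals $\mathcal T_a=\bigoplus_{|\beta|<n}\bJ_{a-|\beta|}T^\beta$ form a multiplicative filtration, and $\tau(\bJ_a)\subset\mathcal T_a$. So the basis induces a surjection
\[
\bigoplus_{I,B}R/\bJ_{a-|I|-[B]}\longrightarrow\mathcal T/\mathcal T_a=\bigoplus_\beta R/\bJ_{a-|\beta|}.
\]
In each degree there are as many pairs $(I,B)$ as exponents $\beta$. The two sides are therefore isomorphic finite modules, and the surjection is bijective. This gives (1).

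For (2), multiply the expansion of $\tau(g)$ by $\tau(H)^C$. The terms that are no longer in the basis lie in $\mathcal T_n$, and we use the bijection for $a=n$. Finally (3) follows from (1), (2) and the identity $f=\sum c_B(f)H^B$. Indeed, for $C\le B$, both $\nu(a-[C])-[B-C]$ and $n-[B]$ are at least $\nu(a-[B])$.
\end{proof}

\section{Comparison with $\sigma$ and $\tmu$.}\label{compare}
At a closed point of the support, the invariants of \cite{KM10} are given in terms of an LGS by
\[
\sigma(P)=\bigl(\dim W-\#\{l\,;\,q_l\le p^e\}\bigr)_{e\in\bN},\qquad
\mu_{\mathcal H}(\bI_P)=\inf_{a>0,\ f\in\bI_a}\frac{\ord(f\bmod(H))}a .
\]
In characteristic zero only $e=0$ is used. Both vanish outside the support. We use the same formulas at all points.

\begin{prop}\label{same}
If $\bI_P$ is $\tau$-stable, then $\mu(P)=\mu_{\mathcal H}(\bI_P)$ for every LGS at $P$.
\end{prop}
\begin{proof}
Proposition \ref{lgs}(1) gives $\mu\le\mu_{\mathcal H}$. Conversely, let $\nu\ge1$ and suppose $\bI_a\subset(H)+\fm^{\nu a}$ for all $a$. Take $f\in\bI_a$ with $a>0$, and $n\ge\nu a$. Lemma \ref{coef}, applied to the $\fm$-adic filtration, gives $c_0(f)\in\fm^{\nu a}$. Applied to $\bI_P$, it gives $c_B(f)\in\bI_{a-[B]}$. By induction on $\lceil a\rceil$, we get $f\in\sum H^B\fm^{\nu(a-[B])}$. So $\nu$ is admissible.
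\end{proof}

\begin{cor}\label{km}
Let $W$ be a smooth variety over a perfect field, or let $W$ have $p$-bases. Let $\bI$ be $\fD$-saturated. Then each entry of $\sigma$, and the pair $(\sigma,\mu_{\mathcal H})$, are upper semi-continuous on all of $W$.
\end{cor}
\begin{proof}
The number $\#\{l\,;\,q_l\le p^e\}$ is the height of the ideal generated by $L_1,\dots,L_{p^e}$. By Proposition \ref{lgs}(2), it is at least as large at nearby points of the support. On the support, $\sigma$ has the same finitely many level sets as $\Sigma$. The assertion on the pair follows from Theorem \ref{I}(2) and Proposition \ref{same}, as in Step 3 of the proof of Theorem \ref{I}.
\end{proof}
If $\bI$ is of r.f.g.\ type on a variety, Theorem \ref{I}(4) shows that the value at a point is the value at a general closed point of its closure. This is how \cite{KM10} defines the pair at non-closed points. So Theorem \ref{I} contains all of \cite[Proposition 3.3.1.1]{KM10}.

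\chapter{The strand of invariants}\label{ch5}
In this chapter and in the appendix, $W$ has $p$-bases.

\section{Differential operators from a $p$-basis.}\label{pbases}
We use the following facts; see \cite{Aba18}. Every regular system of parameters at a point is part of a $p$-basis $z$ on a neighborhood. Attached to $z$ are differential operators $\partial_\beta$ of order $|\beta|$, which satisfy the Leibniz rule and $\partial_\beta z^\gamma=\binom\gamma\beta z^{\gamma-\beta}$. For given $f$ and $n$, only finitely many $\partial_\beta f$ with $|\beta|\le n$ are nonzero. The ideal they generate contains the value at $f$ of every differential operator of order at most $n$.

Consequently, each point has a Taylor map defined on a neighborhood. If $\bI$ is generated by pairs $(f_k,a_k)$, its $\fD$-saturation $\fD(\bI)$ is generated by the $(\partial_\beta f_k,a_k-|\beta|)$. So $\fD$ commutes with localization and preserves r.f.g.\ type. It also preserves the support.

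\section{The modification.}
Let $\bI$ be $\fD$-saturated and of r.f.g.\ type, and let $\bH$ be an LGS at $P\in\Supp(\bI)$. Each generator $(f,a)$ satisfies $f\in(H^B;[B]\ge a)+\fm^{\lfloor a\rfloor+1}$. As there are finitely many generators, Proposition \ref{lgs}(1) shows that
\begin{equation}\label{big}
\mu(P)>1 .
\end{equation}

\begin{prop}\label{comp}
Suppose that $\mu=\mu(P)$ is finite. Among the $\fD$-saturated filtrations $\bJ\supset\bI_P$ on $R$ with
\begin{equation}\label{star}
\bI_a\subset\sum_BH^B\,\bJ_{\mu(a-[B])}\quad\text{for all }a,
\end{equation}
there is a smallest one, $\Comp(\bI_P)$. It has the following properties.
\begin{enumerate}
\item It is the stalk of a $\fD$-saturated filtration $\bI'$ of r.f.g.\ type on a neighborhood $U$ of $P$, such that
\[
\Supp(\bI')=\{Q\in U\,;\,(\Sigma,\mu)(Q)=(\Sigma,\mu)(P)\}
\]
and $\bI'_Q=\Comp(\bI_Q)$ at every point of this set.
\item It does not depend on $\bH$.
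\item Its ideal $\bL_1\subset G$ strictly contains that of $\bI_P$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(f_k,a_k)$ be finitely many generators of $\bI$ near $P$, with rational levels.

\step1{Existence and {\rm(1)}.}
Take $n\ge\mu\max a_k$ in Lemma \ref{coef}. Let $\bI'$ be the $\fD$-saturation of the filtration generated by $\bI$ and the pairs $(c_B(f_k),\mu(a_k-[B]))$. It is of r.f.g.\ type, since $\mu$ is rational.

The right side of \eqref{star} is a filtration in $a$, so \eqref{star} can be checked on generators. By Lemma \ref{coef}(3), at every $Q$ near $P$ the stalk $\bI'_Q$ is the smallest $\fD$-saturated filtration that contains $\bI_Q$ and satisfies \eqref{star}.

Apply this to the $\fm_Q$-adic filtration. We see that $Q\in\Supp(\bI')$ if and only if $Q\in\Supp(\bI)$ and $\bI_a\subset\sum H^B\fm_Q^{\mu(a-[B])}$ for all $a$. Since $\mu>1$, these inclusions force the classes of $\bH$ to generate $L(\bI_Q)$. By Proposition \ref{lgs}, they are therefore equivalent to $\Sigma(Q)=\Sigma(P)$ and $\mu(Q)\ge\mu$. By Theorem \ref{I}(3) and (4), the last inequality is an equality if $U$ is small.

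\step2{Independence of $\bH$.}
Let $\bJ=\bI'_P$, and let $\bH'$ be another LGS of $\bI$ at $P$. By symmetry, it suffices to prove \eqref{star} for $\bJ$ and $\bH'$. Put
\[
F(a,m)=\sum_BH^B\bigl(\bJ_{\mu(a-[B])}\cap\fm^{m-[B]}\bigr)\subset\fm^m ,
\]
and define $F'$ in the same way from $\bH'$. Both are multiplicative in $(a,m)$.

Let $q\ge1$ be an integer. Since $\mu>1$ and $P\in\Supp(\bJ)$, condition \eqref{star} gives $\bI_q\subset(H^B;[B]=q)+F(q,q+1)$. The forms $\overline H{}^B$ are linearly independent, so
\[
\bI_q\cap\fm^{q+1}\subset F(q,q+1).
\]
Choose an $R$-linear combination $\phi_l$ of monomials of level $q_l$ in $H'$, with the same initial form as $h_l$. Then $h_l-\phi_l\in F(q_l,q_l+1)$, and so $H^B-\phi^B\in F([B],[B]+1)$. It follows that
\[
F(a,m)\subset F'(a,0)+F(a,m+1).
\]
By iteration and Krull's intersection theorem, $\bI_a\subset F(a,0)\subset F'(a,0)$.

\step3{Growth of $\bL_1$.}
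Suppose $L(\bI'_P)=L(\bI_P)$. Then $\bH$ is an LGS of $\bI'$, and by \eqref{big} some $\nu>1$ is admissible for $\bI'$. Substituting the inclusions of Proposition \ref{lgs}(1) into \eqref{star}, we find that $\nu\mu$ is admissible for $\bI$. This is impossible, so $L(\bI_P)\subsetneq L(\bI'_P)$.

For both filtrations, the Hilbert series of $G$ is the product of those of $L$ and of $G/\bL_1$. This gives (3).
\end{proof}

\section{Proof of Theorem \ref{III}.}
For $P\in\Supp(\bI)$, put $\bI^1_P=\fD(\bI)_P$, and put $\bI^{k+1}_P=\Comp(\bI_P^k)$ as long as $\bI_P^k$ has finite $\mu$. Let $(\sigma^k,\tmu^k)$ be the pair $(\sigma,\mu)$ of $\bI^k_P$. Since $G$ is noetherian, Proposition \ref{comp}(3) shows that $\tmu^m=\infty$ for some $m$. This defines $\inv(P)$. Outside the support we let $\inv$ be the single unit $(0,0)$, the smallest value.

\begin{proof}
No choices are involved, by Proposition \ref{comp}(2). The complement of the support is open, so fix $P\in\Supp(\bI)$. Spread $\bI^1,\dots,\bI^m$ over a small neighborhood $U$, as in Proposition \ref{comp}(1).

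If $Q\in\Supp(\bI^k)$, the first $k-1$ units of $\inv(Q)$ agree with those of $\inv(P)$. The $k$-th unit is the pair of $\bI^k$ at $Q$. It is at most $(\sigma^k,\tmu^k)$, by Corollary \ref{km} and Theorem \ref{I}(4). For $k<m$, equality holds exactly when $Q\in\Supp(\bI^{k+1})$. For $k=m$, Theorem \ref{nonsing} below shows that equality always holds and that $\Supp(\bI^m)$ is regular.

Thus $\inv\le\inv(P)$ on $U$, with equality exactly on a regular closed subset of $U$. This proves semi-continuity and the regularity of the level sets. It also shows that $\inv$ is constant on $U\cap\overline{\{P\}}$. By noetherian induction, $\inv$ takes finitely many values.
\end{proof}

\appendix
\chapter{Nonsingularity principle}
The theorem below is \cite[Theorem A.1.1.1]{KM10} when $P$ is a closed point over an algebraically closed field and $\bI$ is of r.f.g.\ type. We prove it by descent along Frobenius, in the manner of Cartier. For a related regularity statement in terms of the Hilbert--Samuel function, see \cite{CPS23}.

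\section{Statement.}
\begin{thm}\label{nonsing}
Let $W$ have $p$-bases, let $\bI$ be any $\fD$-saturated filtration, and let $\mu(P)=\infty$. Then on a neighborhood of $P$, the filtration $\bI$ is generated by pairs $(x_l^{q_l},q_l)$, $1\le l\le N$. Here the $q_l$ are powers of $p$, and $x_1,\dots,x_N$ are part of a regular system of parameters at $P$. In particular, near $P$ the support is the regular scheme $V(x_1,\dots,x_N)$, and $(\sigma,\mu)$ is constant on it.
\end{thm}

\section{Proof.}
\begin{proof}
Take an LGS $\bH$ at $P$ as in Lemma \ref{exist}. By Proposition \ref{lgs}(1) and Krull's theorem, every LGS generates $\bI_P$. A comparison of Hilbert functions shows:
\begin{itemize}
\item[$(\dagger)$] elements of $\bI_P$ at the levels $q_1,\dots,q_N$ whose classes form a regular sequence are an LGS.
\end{itemize}
In Steps 1 and 2 we work in $R$, and find an LGS of the stated form by induction on $\max q_l$. There is nothing to do if all the $q_l$ equal $1$.

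\step1{The members of level greater than one can be taken to be $p$-th powers.}
Let $h_i=x_i$ $(i\le r)$ be the members of level one. Extend them to a $p$-basis $(x,z)$ of $R$, and put $S=R^p[z]$. Then $R=\bigoplus_{0\le\beta_i<p}Sx^\beta$. The projection onto $S$ is
\[
\rho=\prod_{i\le r}\bigl(1-(x_i\,\partial/\partial x_i)^{p-1}\bigr).
\]
It preserves each $\bI_a$, and it does not change the class of $h_l$ modulo $(X_1,\dots,X_r)$. By $(\dagger)$ we may assume that $h_l\in S$ for $l>r$.

Applying $\rho$, we see that $\bI_a\cap S$ is generated over $S$ by the monomials of level at least $a$ in the $x_i^p$ and the $h_l$ $(l>r)$. All their levels are divisible by $p$. So if $p$ divides $q$, then $\bI_q\cap S=\bI_{q-1}\cap S$, and this ideal is stable under every $\partial/\partial z_k$.

For $l>r$, write $h_l=\sum_\beta g_{l\beta}^pz^\beta$ with $0\le\beta_k<p$. Applying $(\partial/\partial z)^\beta$, by descending induction on $|\beta|$, we get $g_{l\beta}^p\in\bI_{q_l}$. So the $(x_i,1)$ and the $(g_{l\beta}^p,q_l)$ generate $\bI_P$, and their classes generate $L$. A minimal generating subset has $N$ members and generates the ideal $\bL_1$ of height $N$, so it gives an LGS. Thus we may assume that $h_l=g_l^p$ for $l>r$.

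\step2{Descent along Frobenius.}
Let $\bJ$ be generated by the $(x_i,1)$ and the $(g_l,q_l/p)$. These pairs form an LGS of $\bJ$, so $\bJ$ has $\mu=\infty$. For $a\in\bN$ we claim that
\[
g\in\bJ_a\iff g^p\in\bI_{pa}.
\]
One direction is clear. If $g^p\in\bI_{pa}$, then by Step 1 it is an $S$-linear combination of monomials of level at least $pa$ in the $x_i^p$ and the $g_l^p$. Take the component of $1$ in $S=\bigoplus R^pz^\beta$, and extract $p$-th roots. This proves the claim.

Since $(\partial_\beta g)^p=\partial_{p\beta}(g^p)$, the claim shows that $\bJ$ is $\fD$-saturated. By induction, $\bJ$ has an LGS consisting of powers of regular parameters $w_1,\dots,w_N$. Its members of level one may be replaced by any lifts to $\bJ_1$ of a basis of $L(\bJ)_1$. So we may take $w_i=x_i$ for $i\le r$, the remaining members being $w_l^{q_l/p}$. By the claim and $(\dagger)$, the pairs $(w_l^{q_l},q_l)$ form an LGS of $\bI_P$. Rename the $w_l$ as $x_l$.

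\step3{Passage to a neighborhood.}
Choose an affine neighborhood $\Spec A$ on which $x_l^{q_l}\in\bI_{q_l}$ for all $l$, and on which $\fq=(x_1,\dots,x_N)$ is a prime of height $N$ with $A/\fq$ regular. Let $\bJ\subset\bI$ now be generated over $A$ by the $(x_l^{q_l},q_l)$.

For $a>0$, the ideal $\bJ_a$ is generated by monomials in the regular sequence $x$, and it contains a power of $\fq$. So $A/\bJ_a$ has a finite filtration with factors $A/\fq$, and $\bJ_a$ is $\fq$-primary. Therefore
\[
\bI_a\subset\bI_aA_P\cap A=\bJ_aA_P\cap A=\bJ_a .
\]
Hence $\bI=\bJ$ on $\Spec A$. At every point of $V(\fq)$ the generators form an LGS, which gives the last assertion.
\end{proof}

\begin{thebibliography}{Mat86}
\bibitem[Aba18]{Aba18} C. Abad. $p$-bases and differential operators on varieties defined over a non-perfect field. arXiv:1801.08458.
\bibitem[Ben70]{Ben70} B. M. Bennett. On the characteristic functions of a local ring. \emph{Ann. of Math. (2)}, 91:25--87, 1970.
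\bibitem[BV10]{BV10} A. Bravo and O. Villamayor. Singularities in positive characteristic, stratification and simplification of the singular locus. \emph{Adv. Math.}, 224:1349--1418, 2010.
\bibitem[CJS09]{CJS09} V. Cossart, U. Jannsen and S. Saito. Canonical embedded and non-embedded resolution of singularities for excellent two-dimensional schemes. arXiv:0905.2191.
\bibitem[CPS23]{CPS23} V. Cossart, O. Piltant and B. Schober. Constancy of the Hilbert--Samuel function. arXiv:2305.09242.
\bibitem[Gir75]{Gir75} J. Giraud. Contact maximal en caract\'eristique positive. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 8:201--234, 1975.
\bibitem[Hir70]{Hir70} H. Hironaka. Additive groups associated with points of a projective space. \emph{Ann. of Math. (2)}, 92:327--334, 1970.
\bibitem[Kaw07]{Kaw07} H. Kawanoue. Toward resolution of singularities over a field of positive characteristic, Part I. \emph{Publ. Res. Inst. Math. Sci.}, 43:819--909, 2007.
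\bibitem[KM08]{KM08} H. Kawanoue and K. Matsuki. Introduction to Idealistic Filtration Program. Lectures at RIMS, Kyoto, December 2008.
\bibitem[KM10]{KM10} H. Kawanoue and K. Matsuki. Toward resolution of singularities over a field of positive characteristic (the Idealistic Filtration Program), Part II. \emph{Publ. Res. Inst. Math. Sci.}, 46:359--422, 2010. Numbering as in arXiv:math/0612008.
\bibitem[KM12]{KM12} H. Kawanoue and K. Matsuki. Resolution of singularities of an idealistic filtration in dimension 3 after Benito--Villamayor. arXiv:1205.4556.
\bibitem[KN82]{KN82} T. Kimura and H. Niitsuma. On Kunz's conjecture. \emph{J. Math. Soc. Japan}, 34:371--378, 1982.
\bibitem[LT73]{LT73} M. Lejeune-Jalabert and B. Teissier. Transversalit\'e, polygone de Newton, et installations. \emph{Ast\'erisque}, 7--8:75--119, 1973.
\bibitem[Mac01]{Mac01} D. Maclagan. Antichains of monomial ideals are finite. \emph{Proc. Amer. Math. Soc.}, 129:1609--1615, 2001.
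\bibitem[Mat86]{Mat86} H. Matsumura. \emph{Commutative ring theory}. Cambridge University Press, 1986.
\bibitem[Oda73]{Oda73} T. Oda. Hironaka's additive group scheme. In \emph{Number theory, algebraic geometry and commutative algebra}, pages 181--219. Kinokuniya, Tokyo, 1973.
\bibitem[Sch14]{Sch14} B. Schober. Idealistic exponents: tangent cone, ridge, characteristic polyhedra. arXiv:1410.6541.
\bibitem[Sin74]{Sin74} B. Singh. Effect of a permissible blowing-up on the local Hilbert functions. \emph{Invent. Math.}, 26:201--212, 1974.
\bibitem[Tia26]{Tia26} C. Tian. Resolution of singularities in positive characteristic: Frobenius--Hasse towers and exceptional-history descent. arXiv:2608.20066.
\bibitem[W{\l}o22]{Wlo22} J. W{\l}odarczyk. Functorial resolution by torus actions. arXiv:2203.03090.
\end{thebibliography}
\end{document}
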